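# Sharp validity criterion for universal dissipators and their corrections in driven open quantum systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a driven open quantum system can be described by a drive-independent (universal) dissipator and corrections in powers of the drive. For Gaussian baths, classical or quantum, we bound the error of this description at every order in the drive. The drive may have any time dependence, and the constants do not depend on the dimension of the system. The bound involves only the one-sided Fourier transform $G$ of the bath correlation function. In time average, it implies the known bound for the Redfield equation, can be smaller by an arbitrarily large factor, and covers correlations that are not integrable. For a single channel with bounded $G$, we show that the master equation becomes exact at weak coupling, uniformly over systems and drives, if and only if $G$ belongs to the little Bloch space. The Hölder regularity of $G$ fixes the rates, with matching lower bounds from a three-level atom and a pulsed qubit. For the zero-temperature Ohmic bath, no correction polynomial in the drive improves the worst-case error by more than a logarithm.

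## 1. Introduction

A qubit keeps decohering while it is being controlled, so a quantitative model of a gate must describe both effects together. The usual prescription is to derive a dissipator for the undriven system [1] and add the drive to the Hamiltonian afterwards. It has long been known, however, that drive and bath interfere [2–4]. Bernazzani, Gulácsi and Burkard [5] organized this interference by expanding the time-local generator in the drive and the noise simultaneously. At second order they found a *universal* dissipator $\mathbb K^{\rm II}$, which does not contain the drive. At third order they found a term $\mathbb K^{\rm III}$, linear in the drive, which corrects linear response. They supported the accuracy of this equation by order-of-magnitude estimates and examples.

Rigorous results on such equations constrain the modulus of the bath correlation function $c(t)$. The weak-coupling theorems for undriven systems require $c$ to be at least integrable [6–8]. For arbitrary drives, Mozgunov and Lidar [9] and Nathan and Rudner [10] bounded the residual of the Redfield equation by a quantity of order

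$$
\int_0^\infty\|c(t)\|\,dt\;\int_0^\infty t\,\|c(t)\|\,dt. \tag{1}
$$

Agerskov and Nathan [11] extended this to all orders in the coupling, using higher moments of $\|c\|$. Recent time-uniform estimates for Lindblad equations also start from rapidly decaying correlations [12,13]. These conditions are only sufficient, and they discard the phase of $c$. It has been argued on physical grounds that the spectral density is the better indicator of Markovianity [14], but we know of no necessary and sufficient condition for driven systems.

In this paper we obtain such a condition. We first bound the error of the equation of [5], and of its extension to every order in the drive, using only the transform $G$ of $c$. We then identify exactly the baths with bounded $G$ for which the equation becomes exact at weak coupling. Finally, we find the optimal rates in the coupling and in the drive amplitude. The lower bound in the drive applies to every dissipator that is polynomial in the drive, however it is derived.

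Our starting point, an exact equation of motion followed by a second contraction of the bath field, is that of [9,10]. The new step is to estimate the resulting time integrals by Plancherel's theorem, without taking the modulus of $c$. Estimates of this type are familiar from Kato's theory of smooth perturbations [15]. Our splitting into memory scales is in the spirit of the work of Aleksandrov and Peller on functions of perturbed operators [16].

Section 2 derives the error bound and states the criterion and the rates. Sections 3 and 4 prove the converse statements, using a three-level atom and a pulsed qubit. Section 5 applies the results to echoing and Ohmic environments. Two technical steps are left to the appendices.

## 2. Analytical treatment of the driven dynamics

### 2.1. The model — classical and quantum noise

*2.1.1. System and bath. —* We consider the Hamiltonian ($\hbar=1$)

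$$
H(t)=H_0(t)+V(t)+\sum_jX_j\otimes B_j+H_B,\qquad \|V(t)\|\le\delta,\qquad \sum_jX_j^2\le 1, \tag{2}
$$

with Hermitian $X_j$ and $B_j$. The dimension of the system and the number of channels are finite but arbitrary. Both $H_0$ and $V$ are piecewise continuous. We treat $H_0$ exactly, whatever its strength, and expand in the drive $V$.

The bath is stationary and Gaussian, has zero mean, and is initially uncorrelated with the system. Its correlation matrix $c_{jk}(t)=\langle B_j(t)B_k(0)\rangle$ is continuous and obeys $c(-t)=c(t)^\dagger$. By Wick's theorem the reduced dynamics depends only on $c$. We may therefore represent the bath on a Fock space with vacuum $\Omega$:

$$
B_j(t)=a_j(t)+a_j^\dagger(t),\qquad [a_j(t),a_k^\dagger(s)]=c_{jk}(t-s),\qquad a_j(t)\Omega=0. \tag{3}
$$

This covers every temperature. Classical Gaussian noise is the case of real $c$. Our only further assumption is that

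$$
G(z)=\int_0^\infty c(t)e^{izt}dt\quad\text{satisfies}\quad\gamma:=\sup_{{\rm Im}\,z>0}\|G(z)\|<\infty. \tag{4}
$$

On the real axis the Hermitian and anti-Hermitian parts of $G$ give the golden-rule rates and the Lamb shifts. Thus (4) says that these are bounded.

Repeated channel indices are summed. For a family of vectors $v=(v_j)$ we write $\|v\|^2=\sum_j\|v_j\|^2$. By (2), the maps $\phi\mapsto(X_j\phi)$ and $v\mapsto X_jv_j$ are contractions.

*2.1.2. Master equation of order $n$ in the drive. —* Define $X_k^{(p)}(t,s)$ by

$$
\partial_tX_k^{(p)}=-i[H_0(t),X_k^{(p)}]-i[V(t),X_k^{(p-1)}], \tag{5}
$$

with $X_k^{(-1)}=0$, $X_k^{(0)}(s,s)=X_k$, and $X_k^{(p)}(s,s)=0$ for $p\ge1$. This is a time-ordered integral of $p$ nested commutators. Hence the map $\phi\mapsto(X_k^{(p)}\phi)$ has norm at most $[2\delta(t-s)]^p/p!$.

For a matrix-valued kernel $\kappa$, set

$$
\mathbb K_n[\kappa]\rho=-[X_j,\Lambda_j\rho]+{\rm h.c.},\qquad 
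\Lambda_j(t)=\sum_{p=0}^n\int_0^t\kappa_{jk}(t-s)X_k^{(p)}(t,s)\,ds. \tag{6}
$$

For $\kappa=c$, the terms $p=0$ and $p=1$ are $\mathbb K^{\rm II}$ and $\mathbb K^{\rm III}$ of [5]. The full sum $\mathbb K_\infty[c]$ is the Redfield dissipator with the drive treated exactly.

We also allow the longest memories to be filtered out. Fix $m=n+3$ and, for $\nu\ge0$, let

$$
c^\nu(t)=c(t)\,e^{-2\nu t}\sum_{p<m}\frac{(2\nu t)^p}{p!}. \tag{7}
$$

The choice $\nu=0$ gives $c$ itself. Let $\rho(t)$ be the exact reduced state, and let $\rho_n(t)$ solve $\dot\rho_n=-i[H_0+V,\rho_n]+\mathbb K_n[c^\nu]\rho_n$ with the same initial value. We measure the error both by $\|\rho-\rho_n\|_1$ and by the mean residual

$$
E=\frac1T\int_0^T\big\|\dot\rho+i[H_0+V,\rho]-\mathbb K_n[c^\nu]\rho\big\|_1\,dt. \tag{8}
$$

We write $E_\infty$ for the mean residual of $\mathbb K_\infty[c]$. Constants $C,C'$ depend only on $n$.

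*2.1.3. Memory profile. —* Apart from $\gamma$, the bath enters our bounds through one function,

$$
A(y)=y^m\sup_{\omega}\|G^{(m)}(\omega+iy)\|,\qquad y>0. \tag{9}
$$

It measures the rate carried by correlations of duration about $1/y$. Cauchy's estimate gives $A\le m!\,\gamma$, and $y^{-m}A(y)$ is non-increasing by the maximum principle.

We use two standard facts. First, $A(y)\to0$ as $y\to0$ if and only if

$$
\lim_{y\to0}\;y\,\sup_\omega\|G'(\omega+iy)\|=0. \tag{10}
$$

One direction is Cauchy's estimate, and the other follows by integrating $m-1$ times along vertical lines. Condition (10) defines the *little Bloch space* [17]. It holds, in particular, whenever $G$ is uniformly continuous.

Second, let $\Delta_hG(\omega)=G(\omega+h)-G(\omega)$. The Hölder–Zygmund class $\mathcal C^\alpha$ consists of the bounded functions with $\|\Delta_h^pG\|_\infty=O(h^\alpha)$ for one, equivalently every, integer $p>\alpha$. For $0<\alpha<m$, one has $G\in\mathcal C^\alpha$ if and only if $A(y)=O(y^\alpha)$ [18,19].

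### 2.2. Error bound — arbitrary drives

*2.2.1. Splitting the memory into scales. —* We say that a kernel $\kappa$ has *size $M$ at scale $y$* if

$$
v\mapsto\int_0^te^{y(t-s)}\kappa(t-s)v(s)\,ds
$$

has norm at most $M$ on Hilbert-space-valued $L^2(0,T)$. By Plancherel's theorem, it suffices that the one-sided Fourier transform of $e^{yt}\kappa(t)$ be bounded by $M$. In particular, $c$ has size $\gamma$ at scale $0$. The same $M$ works at every smaller scale, since $e^{-\eta|t-s|}$ is an average of the phases $e^{i\omega(t-s)}$ for $\eta>0$.

Fix a time $u$ and apply the convolution to $e^{-y(u-s)}v(s)$, restricted to $s<u$. This bounds the influence of the past of $u$ on its future:

$$
\int_u^Te^{2y(t-u)}\Big\|\int_0^u\kappa(t-s)v(s)\,ds\Big\|^2dt\le M^2\int_0^ue^{-2y(u-s)}\|v(s)\|^2ds. \tag{11}
$$

For $y>0$ and $t_0\ge u$, the Cauchy–Schwarz inequality then gives

$$
\int_{t_0}^T\Big\|\int_0^u\kappa(t-s)v(s)\,ds\Big\|\,dt\le\frac{Me^{-y(t_0-u)}}{\sqrt{2y}}\Big(\int_0^ue^{-2y(u-s)}\|v(s)\|^2ds\Big)^{1/2}. \tag{12}
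$$

The correlation function is a superposition of such kernels. The formula for the incomplete gamma function gives, for $t>0$,

$$
c^\nu=\int_\nu^\infty\kappa_y\,\frac{dy}y,\qquad \kappa_y(t)=\frac{(2yt)^me^{-2yt}}{(m-1)!}\,c(t). \tag{13}
$$

By (9), $\kappa_y$ has size $2^mA(y)/(m-1)!$ at scale $y$. It therefore suffices to treat one kernel $\kappa$ of size $M$ at scale $y>0$.

*2.2.2. Exact equation. —* We pass to the interaction picture with respect to $H_0+V+H_B$, which leaves trace norms unchanged. If $W(t)$ is the propagator of $H_0+V$, the Hamiltonian becomes $X_j(t)B_j(t)$, with $X_j(t)=W(t)^\dagger X_jW(t)$. Denote its propagator by $U(t,s)$, and set $U(t)=U(t,0)$.

Let $\Psi$ be the product of $\Omega$ with a purification of the initial state, and let $\psi(t)=U(t)\Psi$. A hat denotes the Heisenberg picture, $\hat X_k(t)=U(t)^\dagger X_k(t)U(t)$. All vectors below lie in the domain of every power of the boson number. The propagator preserves this domain because the coupling is linear in the field and the $X_j$ are bounded.

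Differentiating in $t$ and using (3) gives the usual pull-through formula

$$
U(t)^\dagger a_l(u)U(t)=a_l(u)-i\int_0^tc_{lk}(u-s)\hat X_k(s)\,ds. \tag{14}
$$

Hence the vectors $w_l(u)=U(u)^\dagger a_l(u)\psi(u)$ satisfy

$$
w_l(u)=-i\int_0^uc_{lk}(u-s)\hat X_k(s)\Psi\,ds,\qquad\int_0^T\|w(u)\|^2du\le\gamma^2T. \tag{15}
$$

Let $O$ be a Hermitian system operator with $\|O\|\le1$, and let $Y_j(t)=i[X_j(t),O]$. Then $\|(Y_j\phi)\|\le2\|\phi\|$, and ${\rm Tr}(O\dot\rho)=2\,{\rm Re}\langle Y_j\psi,a_j\psi\rangle$. By (15), $\dot\rho=\mathcal F[c]$, where the Hermitian operator $\mathcal F[\kappa]$ is defined by

$$
{\rm Tr}(O\mathcal F[\kappa])=2\,{\rm Im}\int_0^t\kappa_{jk}(t-s)\,\big\langle Y_j(t)\psi(t),\,U(t,s)X_k(s)\psi(s)\big\rangle\,ds. \tag{16}
$$

We never differentiate $O$ below. It may therefore depend measurably on $t$, and can be chosen to attain the trace norm at each time.

Since $U(t,s)X_k(s)\psi(s)=U(t)\hat X_k(s)\Psi$, the integral in (16) is a convolution of a bounded function. Thus

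$$
\int_0^T\|\mathcal F[\kappa]\|_1\,dt\le4MT,\qquad\int_0^T\|\dot\rho\|_1\,dt\le4\gamma T. \tag{17}
$$

*2.2.3. Second order in the coupling. —* The Redfield term $\mathbb K_\infty[\kappa]\rho$ is obtained from (16) by replacing $U(t,s)X_k(s)\psi(s)$ with $X_k(s)\psi(t)$. Differentiating $U(t,u)X_k(s)\psi(u)$ in $u$ shows that

$$
U(t,s)X_k(s)\psi(s)-X_k(s)\psi(t)=-i\int_s^tU(t,u)[X_l(u),X_k(s)]B_l(u)\psi(u)\,du. \tag{18}
$$

Introduce

$$
Z_{jl}(t,u)=\int_0^u\kappa_{jk}(t-s)[X_l(u),X_k(s)]\,ds,\qquad \phi_j(t,u)=U(u)\hat Y_j(t)\Psi .
$$

Splitting $B_l=a_l+a_l^\dagger$, we find $\int_0^T\|\mathcal F[\kappa]-\mathbb K_\infty[\kappa]\rho\|_1dt\le2|I_1|+2|I_2|$, where

$$
I_1=\iint_{0<u<t<T}\langle\phi_j,Z_{jl}\,a_l(u)\psi(u)\rangle,\qquad I_2=\iint_{0<u<t<T}\langle a_l(u)\phi_j,Z_{jl}\,\psi(u)\rangle .
$$

For $I_1$, fix $u$ and apply (12) with $t_0=u$ to $v_k(s)=[X_l(u),X_k(s)]a_l(u)\psi(u)$. Here $\|v(s)\|\le2\|w(u)\|$ and $\|\phi\|\le2$, so the $t$ integral is at most $2M\|w(u)\|/y$. By (15),

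$$
|I_1|\le2M\gamma T/y.
$$

For $I_2$ we use the Cauchy–Schwarz inequality in $t$ and $u$ jointly, with weight $e^{-y(t-u)}$ on the left vector and $e^{y(t-u)}$ on the right. For the right vector, (11) at fixed $u$ gives

$$
\iint e^{2y(t-u)}\sum_{j,l}\|Z_{jl}\psi(u)\|^2\le\frac{4M^2T}{2y}.
$$

For the left vector, note that $U(t)^\dagger a_l(u)U(t)$ commutes with $\hat Y_j(t)$. Comparing (14) at the times $u$ and $t$, we obtain

$$
U(u)^\dagger a_l(u)\phi_j(t,u)=\hat Y_j(t)w_l(u)+i\int_u^tc_{lk}(u-s)[\hat X_k(s),\hat Y_j(t)]\Psi\,ds. \tag{19}
$$

By (15), the first term has weighted $L^2$ norm at most $2\gamma\sqrt{T/2y}$.

In the second term, fix $t$ and write $e^{-y(t-u)}=e^{-y(s-u)}e^{-y(t-s)}$. The resulting integral operator is the adjoint of convolution with $e^{-yr}c(r)$, so its norm is at most $\gamma$. It acts on a function bounded by $4e^{-y(t-s)}$. The weighted $L^2$ norm of this term is therefore at most $4\gamma\sqrt{T/2y}$.

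Multiplying the two factors gives $|I_2|\le6M\gamma T/y$. Altogether,

$$
\int_0^T\|\mathcal F[\kappa]-\mathbb K_\infty[\kappa]\rho\|_1\,dt\le16\,MT\,\frac\gamma y. \tag{20}
$$

*2.2.4. Higher orders in the drive. —* By (5), the remainder $R_k=\sum_{p>n}X_k^{(p)}$ solves

$$
\partial_tR_k=-i[H_0+V,R_k]-i[V,X_k^{(n)}],\qquad R_k(s,s)=0.
$$

In the interaction picture it equals $\int_s^tN_k(u,s)\,du$, with

$$
N_k(u,s)=-iW(u)^\dagger[V(u),X_k^{(n)}(u,s)]W(u),\qquad\|(N_k\phi)\|\le\frac{(2\delta)^{n+1}(u-s)^n}{n!}\|\phi\|. \tag{21}
$$

Consequently $\mathbb K_\infty[\kappa]-\mathbb K_n[\kappa]=\int_0^t\mathbb Q(t,u)\,du$, where $\mathbb Q$ has the form (6) with $\Lambda_j=\int_0^u\kappa_{jk}(t-s)N_k(u,s)\,ds$.

A superoperator of the form (6) maps a pure state $|\phi\rangle\langle\phi|$ to an operator of trace norm at most $4\|(\Lambda_j\phi)\|$. Apply (12) to each eigenvector of a fixed Hermitian operator $\sigma$, and use $\sqrt{(2n)!}\le2^nn!$. For $t_0\ge u$ this gives

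$$
\int_{t_0}^T\|\mathbb Q(t,u)\sigma\|_1\,dt\le2^{n+2}M\Big(\frac\delta y\Big)^{n+1}e^{-y(t_0-u)}\|\sigma\|_1. \tag{22}
$$

Now write $\rho(t)=\rho(u)+\int_u^t\dot\rho(t_0)\,dt_0$. Apply (22) to each term, integrate over $u$, and use (17). We obtain

$$
\int_0^T\|(\mathbb K_\infty[\kappa]-\mathbb K_n[\kappa])\rho\|_1\,dt\le2^{n+2}MT\Big(\frac\delta y\Big)^{n+1}\Big(1+\frac{4\gamma}y\Big). \tag{23}
$$

*2.2.5. Summing the scales. —* The residual in (8) is

$$
\mathcal F[c-c^\nu]+\big(\mathcal F[c^\nu]-\mathbb K_\infty[c^\nu]\rho\big)+\big(\mathbb K_\infty[c^\nu]-\mathbb K_n[c^\nu]\big)\rho .
$$

Each term is real-linear in its kernel. For $\nu>0$, insert (13), use (17) for $y<\nu$, and use (20) and (23) for $y>\nu$.

For $\nu=0$ the first term is absent, and we combine all scales $y<2/T$ into one kernel. For these scales,

$$
\kappa_y(t)=(yT/2)^me^{(4/T-2y)t}\kappa_{2/T}(t).
$$

The exponential changes the norm of a convolution on $[0,T]$ by at most a factor $e^4$. Hence $\int_0^{2/T}\kappa_y\,dy/y$ has size $CA(2/T)$ at scale $2/T$. Since $A(2/T)\le2^mA(y)$ for $1/T\le y\le2/T$, its contribution is dominated by the integral over this interval. We arrive at the first main result, whose last assertion is proved in Appendix A.

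**Result 1.** *Let $b_n(y)=\gamma/y+(\delta/y)^{n+1}(1+\gamma/y)$. For every system, drive, initial state and $T>0$, one has $E\le\varepsilon$, where*

$$
\varepsilon=C\int_{1/T}^\infty b_n(y)A(y)\frac{dy}y\quad(\nu=0),\qquad
\varepsilon=C\int_0^\nu A(y)\frac{dy}y+C\int_\nu^\infty b_n(y)A(y)\frac{dy}y\quad(\nu>0). \tag{24}
$$

*If $C'T\varepsilon\le1$, then also*

$$
\max_{t\le T}\|\rho(t)-\rho_n(t)\|_1\le C'e^{C'\gamma T}\,T\varepsilon. \tag{25}
$$

For $\nu>0$ the bound on $E$ is independent of $T$. Absorbing $V$ into $H_0$ and taking $\nu=0$ gives, for the Redfield equation with any drive,

$$
E_\infty\le C\gamma\int_{1/T}^\infty A(y)\frac{dy}{y^2}. \tag{26}
$$

We have $\gamma\le\int_0^\infty\|c\|\,dt$ and $A(y)\le\int_0^\infty(yt)^me^{-yt}\|c\|\,dt$. Therefore (26) never exceeds a constant times (1). Section 5 shows that it can be much smaller.

### 2.3. Weak-coupling limit — criterion and rates

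We now replace $c$ by $\lambda^2c$, keeping the symbols $G,\gamma,A$ for their values at $\lambda=1$. All errors in this subsection are worst cases over systems, drives and initial states.

By a *dissipator of degree $n$* we mean any family of superoperators $\mathbb K(t;V)$ for which $\mathbb K(t;xV)$ is a polynomial of degree at most $n$ in $x$. It may depend arbitrarily on the system, the bath, $T$ and $\delta$. Its residual is defined as in (8). Degree zero means drive independence.

**Result 2.** *Consider one channel with $c\ne0$ and bounded $G$. Fix $n$, and put $\nu=0$, $T=\theta/\lambda^2$ and $\delta=D\lambda^2$. The following are equivalent, with limits taken as $\lambda\to0$ for all $\theta,D>0$.*

- *(a) $G$ satisfies the little Bloch condition (10).*
- *(b) $\max_{t\le T}\|\rho(t)-\rho_n(t)\|_1\to0$.*
- *(c) $TE\to0$ for some dissipator of degree $n$.*
- *(d) $TE_\infty\to0$.*

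For $n=1$, statement (b) is the asymptotic exactness of the equation of [5].

To prove that (a) implies the rest, substitute $y=\lambda^2x$ in (24):

$$
T\varepsilon=C\theta\int_{1/\theta}^\infty\Big[\frac\gamma x+\Big(\frac Dx\Big)^{n+1}\Big(1+\frac\gamma x\Big)\Big]A(\lambda^2x)\frac{dx}x .
$$

Since $A$ is bounded, this tends to zero by dominated convergence. Equations (25) and (26) then give (b)–(d), for any number of channels.

**Result 3.** *Consider the same bath, and assume (10).*

*(i) Let $0<\alpha<1$. If $G\in\mathcal C^\alpha$, the errors in (b)–(d) are $O(\lambda^{2\alpha})$. Conversely, $TE_\infty=O(\lambda^{2\alpha})$ implies $G\in\mathcal C^\alpha$.*

*(ii) Keep $\delta$ fixed and let $T=1/(2\gamma\lambda^2)$. The filtered dissipator with $\nu=\delta$ satisfies*

$$
\limsup_{\lambda\to0}\frac E{\lambda^2}\le C\int_0^\delta A(y)\frac{dy}y+C\delta^{n+1}\int_\delta^\infty A(y)\frac{dy}{y^{n+2}}, \tag{27}
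$$

*whereas every dissipator of degree $n$ satisfies*

$$
\liminf_{\lambda\to0}\frac E{\lambda^2}\ge2^{-n-3}\,\big\|\Delta^{n+1}_{\delta/(n+1)}G\big\|_\infty. \tag{28}
$$

*Hence, for $0<\alpha<n+1$, a limiting error $O(\delta^\alpha)$ is attainable at degree $n$ if and only if $G\in\mathcal C^\alpha$.*

The upper bound in (i) follows by inserting $A(y)=O(y^\alpha)$ in the expression for $T\varepsilon$ above. Equation (27) is the limit of (24). The last sentence follows from (27), (28) and the two descriptions of $\mathcal C^\alpha$ in Section 2.1.3. It remains to prove the converse statements.

## 3. Three-level atom with a static drive

We first work with an unscaled one-channel bath and $\gamma T\le1/2$. Take

$$
X=|1\rangle\langle2|+|2\rangle\langle1|,\qquad H_0=-\omega|2\rangle\langle2|,\qquad V=-x\delta|2\rangle\langle2|,\qquad0\le x\le1,
$$

with a third, uncoupled level $|0\rangle$.

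The parity of the boson number plus the occupation of $|2\rangle$ is conserved. The exact evolution therefore maps $|1\rangle\langle0|$ to $\zeta(t)|1\rangle\langle0|$, where $\zeta(t)=\langle1,\Omega|U(t)|1,\Omega\rangle$. Since $|\dot\zeta|\le\|w\|$, equation (15) gives $|\zeta-1|\le\gamma T\le1/2$.

For a dissipator of degree $n$, the matrix element $P(t,x)=\langle1|\,\mathbb K(t;V)\big(|1\rangle\langle0|\big)\,|0\rangle$ is a polynomial of degree at most $n$ in $x$. Let $E$ be the largest residual over these drives and all initial states. The operator $|1\rangle\langle0|$ is a combination of four states with coefficients of modulus $1/2$. Hence the time average of $|\dot\zeta-P\zeta|$ is at most $2E$. Dividing by $\zeta$ and integrating,

$$
\big|T^{-1}\log\zeta(T)-\bar P(x)\big|\le4E, \tag{29}
$$

where $\bar P$ is the time average of $P$.

The same argument applies to the Redfield dissipator, with $E_\infty$ in place of $E$. For it, (6) gives $P=-\int_0^tc(s)e^{i(\omega+x\delta)s}ds$. Thus $\bar P=-G_T(\omega+x\delta)$, where

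$$
G_T(\omega)=\int_0^T(1-t/T)\,c(t)e^{i\omega t}dt
$$

is the Fejér mean of $G$. Subtract the two estimates and take the $(n+1)$th finite difference in $x$, which annihilates the polynomial. We find

$$
\big|\Delta^{n+1}_{\delta/(n+1)}G_T(\omega)\big|\le2^{n+3}(E+E_\infty). \tag{30}
$$

There is a corresponding inequality for the state error. The master equation (6) evolves the coherence as $\zeta_n(t)=\exp\int_0^tP\,ds$. Suppose that $\|\rho-\rho_n\|_1\le d\le1/8$ for all $t\le T$, all these drives and all initial states. Then $|\zeta_n-\zeta|\le2d$, and both amplitudes stay in the disc $|z-1|\le3/4$. Their logarithms differ by at most $8d$. Hence (29) and (30) hold with $E$ replaced by $2d/T$.

Now replace $c$ by $\lambda^2c$. Under (10), equation (26) gives $E_\infty/\lambda^2\to0$ at $T=1/(2\gamma\lambda^2)$. Also, $G_T\to G$ almost everywhere as $T\to\infty$. Choosing the worst $\omega$ in (30) proves (28).

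Next, assume (b) or (c) of Result 2, without assuming (10). Since $A\le m!\,\gamma$, equation (26) gives $TE_\infty\le C\gamma^2\theta^2$. For any $\xi>0$, choose $D=(n+1)\xi/\theta$. For $\theta\le1/(2\gamma)$, equation (30) yields

$$
\limsup_{T\to\infty}\,\|\Delta^{n+1}_{\xi/T}G_T\|_\infty\le C\gamma^2\theta .
$$

The left side does not depend on $\theta$, so

$$
\lim_{T\to\infty}\|\Delta^{n+1}_{\xi/T}G_T\|_\infty=0\qquad\text{for every }\xi>0. \tag{31}
$$

Appendix B shows that (31) implies (10). Thus (b) and (c) each imply (a), even if only time-independent three-level systems are tested.

## 4. Qubit with pulsed dephasing

We now show that the same restrictions remain when the drive is treated exactly. Take a qubit with $X=\sigma_z$ and $T=3L$. By means of $\pi$ pulses and one $\pi/2$ pulse, we can arrange that

$$
X(t)=f(t)\sigma_z\quad(0\le t<L),\qquad X(t)=g(t)\sigma_x\quad(L\le t\le3L),
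$$

for any step functions $f,g$ with values $\pm1$. Ideal pulses are limits of finite ones, and the mean residual converges in this limit by dominated convergence.

Within each period, the Hamiltonians at different times commute up to a number. For $t\ge L$ we therefore have, up to a phase,

$$
U(t)=e^{-i\sigma_x\Phi_2}e^{-i\sigma_z\Phi_1},\qquad\Phi_1=\int_0^LfB\,ds,\qquad\Phi_2=\int_L^tgB\,ds .
$$

Let $v_j=\langle\Phi_j^2\rangle$ and $\chi=\chi_R+i\chi_I=\langle\Phi_2\Phi_1\rangle$. For $z,z'=\pm1$, Wick's theorem gives

$$
\big\langle e^{iz\Phi_1}e^{2i\Phi_2}e^{-iz'\Phi_1}\big\rangle=\exp\big[-(1-zz')v_1-2v_2+2z'\chi-2z\chi^*\big].
$$

Applying this to the Heisenberg evolution of $\sigma_z-i\sigma_y$, we obtain the exact Bloch vector in the interaction picture:

$$
\begin{aligned}
r_x(t)&=e^{-2v_1}r_x(0),\\
r_y(t)&=e^{-2v_2}\big[e^{-2v_1}\cosh(4\chi_R)\,r_y(0)-\sin(4\chi_I)\big],\\
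r_z(t)&=e^{-2v_2}\big[\cos(4\chi_I)\,r_z(0)+e^{-2v_1}\sinh(4\chi_R)\,r_x(0)\big].
\end{aligned} \tag{32}
$$

The Redfield generator is the time derivative of the part of this map that is linear in $c$. It reads

$$
\dot r_x=0,\qquad\dot r_y=-2\dot v_2r_y-4\dot\chi_I,\qquad\dot r_z=-2\dot v_2r_z+4\dot\chi_Rr_x .
$$

For the initial vector $(1,0,0)$, the $y$ and $z$ components of the residual are

$$
4\dot\chi_I\big(1-e^{-2v_2}\cos4\chi_I\big),\qquad-4\dot\chi_R\,e^{-2v_1}\big(1-e^{-2v_2}\cosh4\chi_R\big). \tag{33}
$$

The Redfield equation thus misses the damping, during the second period, of the correlations inherited from the first.

Suppose that $\gamma L\le1/16$. Then $v_1\le2\gamma L\le1/8$ and $v_2\le4\gamma L\le1/4$. Since $|\chi|^2\le v_1v_2$, we have $\cosh4\chi_R\le e^{8\chi_R^2}\le e^{v_2}$. The trace norm of the residual is the Euclidean length of (33), so it is at least

$$
4e^{-1/4}(1-e^{-v_2})|\dot\chi|\ge2v_2|\dot\chi|,\qquad|\dot\chi|=\Big|\int_0^Lc(t-s)f(s)\,ds\Big| .
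$$

The factor $|\dot\chi|$ does not depend on $g$, so we may choose $g$ to make $v_2$ large. Take $g(t)={\rm sgn}\cos(\omega_0t+\vartheta)$ and average over $\vartheta$. Every harmonic contributes a non-negative amount. Keeping only one of them, the average of $v_2$ is at least $(8/\pi^2)(t-L)\,{\rm Re}\,G_{t-L}(\omega_0)$.

Now replace $c$ by $\lambda^2c$, with $T=3L=\theta/\lambda^2$ and $\theta\le3/(16\gamma)$. Because $c\neq0$, the function ${\rm Re}\,G$ is positive on a set of positive measure, and its Fejér means converge almost everywhere. We can thus fix $\omega_0\neq0$ and $s_0>0$ such that the average of $v_2$ is at least $s_0\lambda^2L$ for $2L\le t\le3L$ and all large $L$. The worst-case residual then obeys

$$
TE_\infty\ge\frac{2s_0\theta^2}9\,\frac{J(L)}L,\qquad J(L)=\sup_{-1\le f\le1}\int_L^{2L}\Big|\int_0^Lc(s+s')f(s')\,ds'\Big|\,ds. \tag{34}
$$

We have used that step functions with values $\pm1$ are weak-* dense among real functions bounded by one.

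Appendix B shows that $J(L)/L\to0$ implies (10), and that $J(L)/L=O(L^{-\alpha})$ implies $G\in\mathcal C^\alpha$. This proves that (d) implies (a), as well as the converse in Result 3(i). The proofs of Results 2 and 3 are complete.

## 5. Echoing and Ohmic environments

*Finite memory. —* Suppose that $c(t)=0$ for $t>\tau$. The maximum principle, applied to $e^{-i\tau z}G(z)$ in the lower half-plane, gives $\|G(\omega-i/\tau)\|\le e\gamma$. Thus $c$ has size $e\gamma$ at scale $1/\tau$. For $\nu=0$ and every $T$, equations (20) and (23) give

$$
E\le e\gamma\big[16\gamma\tau+2^{n+2}(\delta\tau)^{n+1}(1+4\gamma\tau)\big]. \tag{35}
$$

In the regime $\gamma\ll\delta\ll1/\tau$, adding $\mathbb K^{\rm III}$ lowers the bound on the relative error from order $\delta\tau$ to order $\gamma\tau+(\delta\tau)^2$.

*Echoes. —* Let $c_0(t)=(2\gamma_0/t_0)(1-2|t|/t_0)_+$, whose Fourier transform lies between $0$ and $\gamma_0$. Add a train of echoes with real amplitudes $\eta_p$:

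$$
c(t)=c_0(t)+\sum_{p\ge1}\eta_p\big[c_0(t-pt_0)+c_0(t+pt_0)\big]. \tag{36}
$$

If $|\sum_p\eta_pe^{ipx}|\le1/2$ for all $x$, the spectrum is non-negative and $\gamma\le\gamma_0$. Equation (36) then describes classical Gaussian noise. We use the Rudin–Shapiro signs $s_p=\pm1$, which satisfy $|\sum_{p=1}^Ns_pe^{ipx}|\le5\sqrt N$ for all $N$ and $x$ [20].

First take $\eta_p=s_p/(10\sqrt N)$ for $p\le N$, and zero otherwise, so that $\tau=(N+\tfrac12)t_0$. The quantity (1) is at least $N\gamma_0^2\tau/200$. By contrast, (35) bounds the Redfield residual by $16e\gamma_0^2\tau$. At fixed rate and memory time, the improvement grows linearly with the number of echoes.

Next take $\eta_p=\eta\,s_pp^{-\beta}$, with $1/2<\beta\le1$ and $\eta$ small. Now $\int|c|\,dt=\infty$, so the bounds of [9–11] do not apply. Summation by parts gives

$$
\int_t^\infty c(s)e^{i\omega s}ds=O(t^{1/2-\beta})
$$

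uniformly in $\omega$. An integration by parts against $t^me^{-yt}$ then gives $A(y)=O(y^{\beta-1/2})$. By Result 3, the master equation has state error $O(\lambda^{2\beta-1})$ on the time scale $\lambda^{-2}$, for every $H_0(t)$ and every drive with $\delta=O(\lambda^2)$. The threshold $\beta>1/2$ is needed, since a bounded integrable spectrum forces $c\in L^2$.

*Ohmic bath at zero temperature. —* In units of the cutoff, $c(t)=(1+it)^{-2}$. Here ${\rm Re}\,G(\omega)=\pi\omega e^{-\omega}$ for $\omega>0$, and it vanishes for $\omega\le0$. The decay $|c(t)|\le t^{-2}$ gives $A(y)=O(y)$. The right side of (27) is therefore $O(\delta\log(1/\delta))$ for $n=0$ and $O(\delta)$ for $n\ge1$.

On the other hand, ${\rm Re}\,\Delta_h^{n+1}G(-nh)=\pi he^{-h}$ for every $n$. By (28), the optimal worst-case error is exactly of order $\delta$ at every degree $n\ge1$. The first correction gains at most a logarithm, and further corrections do not improve the order. The obstruction comes from transitions whose frequency lies within about $\delta$ of the band edge.

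## 6. Conclusions

For Gaussian baths with bounded rates and shifts, the validity of the universal dissipator and of its corrections is decided by the regularity of $G$. The little Bloch condition is necessary and sufficient for asymptotic exactness. The Hölder exponent determines both the rate of convergence in the coupling and the number of useful orders in the drive. Integrability of the correlation function is not required.

The results have some limits. We have assumed bounded coupling operators and a factorized initial state, and have proved the converse statements for one channel. The lower bounds are worst cases over systems, and those in Result 3 concern the residual. We have not determined the logarithmic factors at the endpoint exponents. The equations need not be completely positive, and the state bound (25) is useful only over a limited number of relaxation times.

We have also stayed at second order in the coupling. For baths with rapidly decaying correlations, the higher-order equations of [11] are more accurate. Whether their hypotheses can likewise be reduced to conditions on $G$ remains open.

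## Appendix A. From the residual to the state error

We use a Miyadera-type argument [21] in the interaction picture. Write $\mathbb K=\mathbb K_n[c^\nu]$, and partition $[0,T]$ into at most $1+32m\gamma T$ intervals $I$ of length at most $1/(32m\gamma)$. We claim that, if $T\varepsilon$ is below a constant depending only on $n$, then

$$
\int_I\|\mathbb K(t)\sigma\|_1\,dt\le\tfrac12\|\sigma\|_1 \tag{A.1}
$$

for every fixed Hermitian $\sigma$. Let $t_0$ be the left endpoint of $I$. There are three contributions.

1. The difference $\mathbb K_\infty[c^\nu]-\mathbb K_n[c^\nu]$ contributes at most $CT\varepsilon\|\sigma\|_1$. This follows from (22), summed over scales as in Section 2.2.5.
2. In $\mathbb K_\infty[c^\nu]$, consider the part of the memory integral with $s>t_0$. By Cauchy's estimate, each of the $m$ terms of (7) has size $\gamma$ at scale $0$. This part therefore contributes at most $4m\gamma|I|\,\|\sigma\|_1\le\|\sigma\|_1/8$.
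3. For the part with $s<t_0$, equation (12) gives $2M\|\sigma\|_1/y$ for a kernel of size $M$ at scale $y$. The sum over scales is at most $C(\varepsilon/\gamma)\|\sigma\|_1$. If $32m\gamma T\le1$, we use a single interval and this part is absent. Otherwise $\varepsilon/\gamma\le32mT\varepsilon$.

This proves (A.1).

The difference $d=\rho-\rho_n$ obeys $\dot d=\mathbb Kd+r$, where $\int_0^T\|r\|_1dt\le T\varepsilon$. Write $d(t)=d(t_0)+\int_{t_0}^t\dot d\,ds$ and apply (A.1) to each term:

$$
\int_I\|\dot d\|_1\le\tfrac12\|d(t_0)\|_1+\tfrac12\int_I\|\dot d\|_1+\int_I\|r\|_1 .
$$

Hence $\max_I\|d\|_1\le2\|d(t_0)\|_1+2\int_I\|r\|_1$. Iterating over the intervals gives $\max_{t\le T}\|d\|_1\le2^{1+32m\gamma T}T\varepsilon$, which is (25).

## Appendix B. Recovering the regularity of $G$

*From finite differences. —* Assume (31), and suppose that (10) fails. Then there are $y_p\to0$ and $\omega_p$ for which $y_p|G'(\omega_p+iy_p)|$ stays bounded away from zero.

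By Montel's theorem, a subsequence of $G(\omega_p+y_pz)$ converges locally uniformly to a bounded analytic function $F$ with $F'(i)\neq0$. The boundary values converge weak-*, because they are bounded and their Poisson integrals converge.

The Fejér kernel is integrable. Hence, for each $L>0$, the function $G_{L/y_p}(\omega_p+y_px)$ converges pointwise to the Fejér mean $F_L(x)$. By (31), $\Delta_h^{n+1}F_L=0$ for all $h>0$. A bounded sequence with vanishing $(n+1)$th differences is constant, so $F_L$ is constant. Letting $L\to\infty$ shows that $F$ is constant, a contradiction.

*From past–future correlations. —* Let $z=\omega+iy$ with $y>0$. Splitting $e^{izs'}$ into real and imaginary parts in the definition of $J$ gives

$$
\Big|\int_L^{2L}\!\!\int_0^Lc(s+s')e^{iz(s+s')}\,ds'ds\Big|\le2e^{-yL}J(L).
$$

The double integral equals $\int_0^\infty c(t)e^{izt}\,L\,b(t/L)\,dt$, where $b(x)=(1-|x-2|)_+$. Multiply by $L^{m-2}$ and integrate over $L$, using

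$$
\int_0^\infty L^{m-1}b(t/L)\,dL=t^m\int_1^3b(x)x^{-m-1}dx.
$$

The left side becomes a fixed nonzero multiple of $G^{(m)}(z)$. Therefore

$$
A(y)\le C\int_0^\infty(yL)^me^{-yL}\,\frac{J(L)}L\,\frac{dL}L. \tag{B.1}
$$

Since $c$ has size $\gamma$ at scale $0$, we have $J(L)\le\gamma L$. If $J(L)/L\to0$, dominated convergence in (B.1) gives $A(y)\to0$. If $J(L)/L=O(L^{-\alpha})$ with $\alpha<m$, it gives $A(y)=O(y^\alpha)$.
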